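\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathrm k}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\WD}{\mathcal W}
\newcommand{\HM}{\mathcal{HM}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\parindent0mm

\title[Two sections of the Horrocks-Mumford bundle]{Two sections determine the Weil decoration of the Horrocks-Mumford bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

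\begin{abstract}
We give a short proof of the formula of Altmann, Hochenegger and Witt for the Weil decoration of the Horrocks-Mumford bundle. The formula is read off from two global sections whose determinant vanishes simply along the five coordinate hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}
Let $\CE$ be a reflexive sheaf on a normal variety $X$ with function field $K$. Altmann, Hochenegger and Witt~\cite{WHM} attach to each nonzero $e$ in the generic stalk $\CE_\eta$ the Weil divisor $\WD_\CE(e)$ characterised by
\begin{equation}\label{eq:Def}
\CO_X\big(\WD_\CE(e)\big)\cdot e=(K\cdot e)\cap\CE .
\end{equation}
The map $\WD_\CE$ is the {\em Weil decoration} of $\CE$, and $\CE$ can be recovered from it. Their main result~\cite[Theorem~5.1]{WHM}, on which the sequel~\cite{toric} builds, computes this map for the Horrocks-Mumford bundle $\HM$ on $\PP^4$~\cite{hm}. For $\nu\in\Z/5\Z$ put
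\[
H_\nu=\{z_\nu=0\}\quad\text{and}\quad h_\nu=\frac{z_{\nu+1}z_{\nu-1}}{z_{\nu+2}z_{\nu-2}}.
\]

{\bf Theorem A (see~\ref{thm:Main}).}
{\em Under a canonical isomorphism $K^2\cong\HM_\eta$, the coefficient of $\WD_\HM(f,g)$ at a prime divisor $P$ is $\min\{\ord_Pf,\ord_Pg\}$, except that it is larger by one if $P=H_\nu$ and $f/g$ restricts to $h_\nu$ on $H_\nu$.}

\medskip

The proof in~\cite{WHM} develops rules for kernels and quotients of Weil decorations and writes the monad of $\HM$ in matrices. It then solves two maximisation problems, one for $\Lambda^2\CT$ and one for $\HM$. We need none of these steps. Instead, we deduce Theorem~A from a statement which is checked by expanding a few wedge products.

\medskip

{\bf Theorem B (see~\ref{prop:Sections}).}
{\em The bundle $\HM$ has global sections $s_1$, $s_2$ such that their determinant has divisor $H_0+\ldots+H_4$, and $h_\nu s_1+s_2$ vanishes along $H_\nu$.}

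\medskip

Indeed, $s_1,s_2$ is then a basis away from the hyperplanes, and dividing $h_\nu s_1+s_2$ by a local equation of $H_\nu$ repairs this basis at the generic point of $H_\nu$. The only fact we quote for Theorems~A and~B is that the complex defining $\HM$ is a monad. The full argument is in Sections~\ref{sec:WD} and~\ref{sec:HM}. Section~\ref{sec:General} is a supplement, with brief proofs of the three general theorems stated in the introduction of~\cite{WHM}.

\medskip

{\bf Remark.} The vectors $s_1,s_2$ are taken from~\cite[Subsection~5.2]{WHM}, where they arise from kernels of matrices and serve as a basis of the generic stalk. What we add is that their cyclic invariance and their determinant already yield the theorem. The self-duality of the monad and the study of the global sections of $\HM$ go back to~\cite{hm}. Lemma~\ref{lem:Local} is the local form of an elementary transformation in the sense of Maruyama~\cite{maruyama}. The idea of building $\HM$ from a reducible determinantal divisor is due to Sasakura~\cite{sasakura}; see also~\cite{SEK}, where $\HM$ is the case $p=5$ of a construction based on quadratic residues modulo $p$.

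\bigskip

{\em Conventions.} Varieties are normal and defined over an algebraically closed field $\kk$ of characteristic zero. A prime divisor $P$ is identified with its generic point, $t$ is a uniformiser of the discrete valuation ring $\CO_{X,P}$, and $\kappa(P)$ is its residue field. We write $f(P)\in\kappa(P)\cup\{\infty\}$ for the value of $f$ at $P$, and set $\ord_P0=\infty$ and $f/0=\infty$ for $f\neq0$.

\section{Weil decorations}\label{sec:WD}
Taking stalks at $P$ in~\eqref{eq:Def} shows that $t^{-n}e\in\CE_P$ if and only if $n\leq\WD_\CE(e)_P$. Hence the Weil decoration records orders of vanishing:
\begin{equation}\label{eq:Order}
\WD_\CE(e)_P=\max\{n\in\Z\mid e\in t^n\CE_P\}.
\end{equation}
Given a basis of $\CE_P$, this is the least order of a coordinate of $e$.

\begin{lemma}\label{lem:Local}
Let $\CE$ be locally free of rank two, with an alternating pairing $\omega\colon\CE\times\CE\to\CL$ into a line bundle, and let $s_1,s_2\in\CE_P$. For $(f,g)\in K^2\setminus\{0\}$ put $e=fs_1+gs_2$ and $m=\min\{\ord_Pf,\ord_Pg\}$.

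\smallskip

{\rm(i)} If $\omega(s_1,s_2)$ has order zero along $P$, then $\WD_\CE(e)_P=m$.

\smallskip

{\rm(ii)} If $\omega(s_1,s_2)$ has order one along $P$, and $hs_1+s_2\in t\CE_P$ for a unit $h\in\CO_{X,P}^*$, then $\WD_\CE(e)_P$ equals
\begin{equation}\label{eq:Min}
\min\{\ord_P(f-hg),\,\ord_Pg+1\}=
\begin{cases}
m+1,&(f/g)(P)=h(P),\\
m,&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Two elements of $\CE_P$ whose pairing has order zero are linearly independent modulo $t$, so they form a basis by Nakayama's lemma. This gives (i).

\smallskip

In (ii), the same applies to $s_1$ and $v=(hs_1+s_2)/t$, because $\omega(s_1,v)=\omega(s_1,s_2)/t$. As $e=(f-hg)\,s_1+tg\,v$, we obtain the left hand side of~\eqref{eq:Min}. If $(f/g)(P)=h(P)$, then $\ord_Pg=m<\ord_P(f-hg)$. Otherwise no leading terms cancel in $f-hg$, and $\ord_P(f-hg)=m\leq\ord_Pg$.
\end{proof}

\section{The Horrocks-Mumford bundle}\label{sec:HM}

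\subsection{The monad}
Let $V=\kk^5$ have the basis $e_\nu$, $\nu\in\Z/5\Z$, dual to the coordinates $z_\nu$ of $\PP^4$. The Euler sequence $0\to\CO\to V(1)\to\CT\to0$ sends $e_\nu$ to a section $\xi_\nu$ of $\CT(-1)$. The vector fields $a_\nu=z_\nu\xi_\nu$ satisfy
\[
a_0+a_1+a_2+a_3+a_4=0\quad\text{and}\quad a_\nu|_{H_\nu}=0 .
\]
We abbreviate $[\mu\nu]=a_\mu\wedge a_\nu$. Since bivectors commute, the pairing
\[
\omega\big((x,y),(x',y')\big)=x\wedge y'-y\wedge x'\ \in\Lambda^4\CT
\]
on $\Lambda^2\CT\oplus\Lambda^2\CT$ is alternating. In these terms, the complex of Horrocks and Mumford is
\[
V(2)\stackrel{p}{\longrightarrow}\Lambda^2\CT\oplus\Lambda^2\CT\stackrel{q}{\longrightarrow}V^*(-2)\otimes\Lambda^4\CT
\]
with
\[
p(e_\nu)=(\xi_{\nu+2}\wedge\xi_{\nu-2},\ \xi_{\nu+1}\wedge\xi_{\nu-1})\quad\text{and}\quad q(w)=\omega\big(w,p(\,\cdot\,)\big).
\]
These are the maps $p$ and $q$ of~\cite[Subsection~5.1]{WHM}, including signs. By~\cite{hm} they form a monad: $p$ embeds a subbundle, $q$ is surjective and $q\circ p=0$. By definition, $\HM$ is the rank two bundle $\ker q/\im p$. As $\ker q=(\im p)^\perp$, the pairing $\omega$ descends to $\HM$.

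\medskip

Consider the global bivector fields
\begin{equation}\label{eq:AB}
\alpha=[12]+[14]+[34]\quad\text{and}\quad\beta=[31]+[32]+[42],
\end{equation}
and put $s_1=(\alpha,0)$ and $s_2=(0,\beta)$.

\begin{theorem}\label{thm:Main}
The map $(f,g)\mapsto fs_1+gs_2$ induces an isomorphism $K^2\to\HM_\eta$. For every $(f,g)\neq(0,0)$ and every prime divisor $P$ of $\PP^4$,
\[
\WD_\HM(f,g)_P=
\begin{cases}
\min\{\ord_Pf,\ord_Pg\}+1,&P=H_\nu\text{ and }(f/g)(H_\nu)=h_\nu(H_\nu),\\
\min\{\ord_Pf,\ord_Pg\},&\text{otherwise.}
\end{cases}
\]
\end{theorem}

This isomorphism is the canonical one of~\cite[Theorem~5.1]{WHM}, where our $\alpha$ and $\beta$ are called $\alpha^-$ and $-\alpha^+$.

\subsection{The two sections}

\begin{proposition}\label{prop:Sections}
{\rm(i)} Both $s_1$ and $s_2$ lie in $\ker q$, and so define global sections of $\HM$.

\smallskip

{\rm(ii)} The divisor of $\omega(s_1,s_2)$ is $H_0+\ldots+H_4$.

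\smallskip

{\rm(iii)} For each $\nu$, the section $h_\nu s_1+s_2$ lies in $t\cdot\HM_{H_\nu}$, where $t$ is a uniformiser at $H_\nu$.
\end{proposition}

\begin{proof}
From $\sum a_\nu=0$ we get
\begin{equation}\label{eq:Key}
\begin{aligned}
\alpha-[23]&=(a_1+a_3)\wedge(a_2+a_4)=[01]+[03],\\
\beta-[14]&=(a_3+a_4)\wedge(a_1+a_2)=[03]+[04].
\end{aligned}
\end{equation}
Thus $\alpha=[01]+[03]+[23]$ and $\beta=[03]+[04]+[14]$. These are the expressions~\eqref{eq:AB} with all indices shifted by $-1$ and by $2$, respectively. Either shift generates $\Z/5\Z$, so $s_1$ and $s_2$ are invariant under the cyclic symmetry $e_\nu\mapsto e_{\nu+1}$ of $\PP^4$. This symmetry respects $p$ and $\omega$, and it permutes the pairs $(H_\nu,h_\nu)$ cyclically. It therefore suffices to work with the index $\nu=0$, for which
\begin{equation}\label{eq:p0}
p(z_1z_4e_0)=\big(h_0\cdot[23],\ [14]\big).
\end{equation}

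(i) In~\eqref{eq:AB}, each term of $\alpha$ contains the index $1$ or $4$, and each term of $\beta$ contains $2$ or $3$. Hence $\alpha\wedge[14]=\beta\wedge[23]=0$, that is, $s_1$ and $s_2$ are $\omega$-orthogonal to $p(e_0)$.

\smallskip

(ii) Only one pair of terms in~\eqref{eq:AB} has disjoint indices, so
\[
\omega(s_1,s_2)=\alpha\wedge\beta=[14]\wedge[32]=-z_1z_2z_3z_4\cdot\xi_1\wedge\xi_2\wedge\xi_3\wedge\xi_4 .
\]
On the chart $\{z_0\neq0\}$, the sections $\xi_1,\ldots,\xi_4$ are a frame of $\CT(-1)$, and the divisor is $H_1+\ldots+H_4$. The other four charts follow by symmetry.

\smallskip

(iii) By~\eqref{eq:Key} and~\eqref{eq:p0},
\[
h_0s_1+s_2-p(z_1z_4e_0)=\big(h_0\cdot a_0\wedge(a_1+a_3),\ a_0\wedge(a_3+a_4)\big).
\]
Since $a_0$ vanishes on $H_0$, the right hand side is $tw$ with $w$ regular at $H_0$. The left hand side lies in $\ker q$, and the target of $q$ is torsion-free, so $q(w)=0$. Passing to $\HM$ gives $h_0s_1+s_2=tw$ with $w\in\HM_{H_0}$.
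\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
As $\omega(s_1,s_2)\neq0$, the two sections are a $K$-basis of $\HM_\eta$. By Proposition~\ref{prop:Sections}, Lemma~\ref{lem:Local}\,(i) applies at every prime divisor other than the $H_\nu$, and Lemma~\ref{lem:Local}\,(ii) applies at $H_\nu$ with $h=h_\nu$.
\end{proof}

\section{General reflexive sheaves}\label{sec:General}
Formulae~\eqref{eq:Order} and~\eqref{eq:Min} also give Theorems~A, B and~C of~\cite{WHM}. Nothing in this section was used above.

\subsection{The category of Weil decorations}
Let $\CV$ be a $K$-vector space of finite dimension. Following~\cite{WHM}, consider maps $\WD\colon\CV\setminus\{0\}\to\Div(X)$, extended by $\WD(0)=\infty$, with
\begin{equation}\label{eq:Axioms}
\WD(fv)=\div(f)+\WD(v)\quad\text{and}\quad\WD(v+v')\geq\min\{\WD(v),\WD(v')\}.
\end{equation}
Such a map is a {\em Weil decoration} if the sheaf $\CO_X(\WD)\colon U\mapsto\{v\in\CV\mid\WD(v)|_U\geq0\}$ is coherent. A {\em morphism} $\WD\to\WD'$ is a $K$-linear map $\mu$ with $\WD\leq\WD'\circ\mu$.

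\begin{proposition}
{\rm(i)} The functor $\CE\mapsto\WD_\CE$ is an equivalence from reflexive sheaves to Weil decorations.

\smallskip

{\rm(ii)} If $\CE'\subseteq\CE$ are reflexive and $\CE/\CE'$ is torsion-free, then $\WD_{\CE'}=\WD_\CE|_{\CE'_\eta}$.

\smallskip

{\rm(iii)} If $\mu\colon\CE\to\CE'$ is a surjection of reflexive sheaves, then $\WD_{\CE'}(e')_P$ is the maximum of $\WD_\CE(e)_P$ over all $e\in\mu_\eta^{-1}(e')$.
\end{proposition}

\begin{proof}
A torsion-free coherent sheaf $\CE$ is reflexive if and only if its sections extend across closed subsets of codimension at least two~\cite[Proposition~1.6]{hart}. Equivalently, $\CE(U)=\bigcap_{P\in U}\CE_P$ in $\CE_\eta$ for all nonempty open $U$.

\smallskip

For reflexive $\CE$, formula~\eqref{eq:Order} therefore gives~\eqref{eq:Axioms} and $\CO_X(\WD_\CE)=\CE$. Conversely, let $\WD$ be a Weil decoration and $\CE=\CO_X(\WD)$. Removing components of $\WD(v)$ from $X$ shows that $\CE_\eta=\CV$ and $\CE_P=\{v\mid\WD(v)_P\geq0\}$. So $\CE$ is reflexive, and $\WD_\CE=\WD$ by~\eqref{eq:Order}. Finally, the morphisms $\CE\to\CE'$ are the $K$-linear maps $\mu\colon\CE_\eta\to\CE'_\eta$ with $\mu(\CE_P)\subseteq\CE'_P$ for all $P$. By~\eqref{eq:Order} this condition means $\WD_\CE\leq\WD_{\CE'}\circ\mu$, which proves (i).

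\smallskip

For (ii) and (iii), insert $t^n\CE'_P=\CE'_\eta\cap t^n\CE_P$ and $t^n\CE'_P=\mu_\eta(t^n\CE_P)$, respectively, into~\eqref{eq:Order}.
\end{proof}

\subsection{Sheaves of $\HM$-type}

\begin{proposition}
Let $D$ be a reduced divisor on $X$, and choose $h_P\in\kappa(P)^*$ for each component $P$ of $D$. Define $\WD(f,g)_P$ to be $\min\{\ord_Pf,\ord_Pg\}$, increased by one if $P\subseteq D$ and $(f/g)(P)=h_P$. Then $\WD$ is a Weil decoration on $K^2$.
\end{proposition}

\begin{proof}
For $P\subseteq D$, lift $h_P$ to $h\in\CO_{X,P}^*$. By~\eqref{eq:Min}, $\WD(f,g)_P$ is the smaller of the orders of the two $K$-linear forms $f-hg$ and $tg$. For all other $P$ the same holds with the forms $f$ and $g$. This gives~\eqref{eq:Axioms}.

\smallskip

Inside the constant sheaf $K^2$, the sheaf $\CO_X(\WD)$ is the intersection of $\CO_X(D)^2$ with finitely many quasi-coherent sheaves, namely the direct images of the modules $\{v\mid\WD(v)_P\geq0\}$ under $\Spec\CO_{X,P}\to X$ for $P\subseteq D$. It is thus a quasi-coherent subsheaf of a coherent sheaf, hence coherent.
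\end{proof}

\end{document}
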